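\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{Exact formulas and growth rates for $k$-neighborly families of boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n(k,d)$ be the largest number of standard boxes in $\mathbb{R}^d$ any two of which meet in dimension at least $d-k$ and at most $d-1$. The problem of determining $n(k,d)$ goes back to Alon in 1997, and exact formulas were known only for $k\in\{1,d-1,d\}$. We determine $n(d-s,d)$ exactly for every $s$ and all sufficiently large $d$, by showing that a construction of Grytczuk, Kisielewicz and Przes\l awski is optimal. For even $d$ it suffices that $d\ge s2^{s+1}$, and an exponential threshold is necessary.

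We also determine the exponential growth rate of $n(k,d)$ for $k\ge(2-\sqrt2)d$, and improve the known upper bounds exponentially for every fixed ratio $k/d\in[0.1,2/3)$. The main new tools are a refinement of Kleitman's isodiametric inequality involving the edge boundary, a stability argument based on Friedgut's junta theorem, and a sharp inequality for two packings of subcubes.
\end{abstract}

\section{Introduction}

By a standard box in $\mathbb{R}^d$ we mean a product of $d$ closed intervals of positive length. Given $1\le k\le d$, a family of such boxes is \emph{$k$-neighborly} when every two of its members meet in a set of dimension at least $d-k$ and at most $d-1$. We write $n(k,d)$ for the largest size of such a family. Zaks~\cite{Zaks} derived $n(1,d)=d+1$ from the Graham--Pollak theorem~\cite{GP}. The general problem is due to Alon~\cite{Alon}. He identified $n(k,d)$ with the largest order of a complete graph that can be covered by $d$ complete bipartite graphs using no edge more than $k$ times, and proved that $n(k,d)=\Theta(d^k)$ for fixed $k$. Huang and Sudakov sharpened his upper bound.

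\begin{theorem}[\cite{HS}]\label{thm:HS}
If $1\le k\le d$, then $n(k,d)\le 1+\sum_{i=1}^k2^{i-1}\binom di$.
\end{theorem}

For large $k$ this is weaker than the trivial bound $2^d$. Alon, Grytczuk, Kisielewicz and Przes\l awski~\cite{AGKP} approached this range through the largest size $K(k,d)$ of a subset of $\{0,1\}^d$ of diameter at most $k$, which is given by Kleitman's theorem~\cite{Kleitman}. They noted that Hamming balls give lower bounds on $n(k,d)$, obtained upper bounds of a similar form, and proved that $n(d-1,d)=3\cdot2^{d-2}$. Cheng, Wang, Xu and Yip~\cite{CWXY} then used a weighted count to prove the following bound, together with an analogue for odd $d-k$.

\begin{theorem}[\cite{CWXY}]\label{thm:CWXY}
If $s=d-k$ is positive and even, then
\[
n(k,d)\le\sum_{j=0}^{(s-2)/2}\Big(\frac1{2^{j+1}}-\frac1{2^{s-j}}\Big)K(k+2j,d)+2^{(d+k)/2}.
\]
\end{theorem}

With the help of Frankl's stability theorem~\cite{FranklStab}, they also found six exact values:
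\begin{equation}\label{eq:six}
n(2,4)=9,\quad n(3,5)=18,\quad n(3,6)=27,\quad n(4,6)=37,\quad n(5,7)=74,\quad n(6,8)=150.
\end{equation}

For $d\ge2s$, put $m=d-s$ if $d$ is even and $m=d-s-1$ if $d$ is odd. Thus $m\ge s$ and $m\equiv s\pmod 2$. Write $\langle a\rangle=\min\{s,\max\{0,a\}\}$ and define
\[
N(s,d)=2^{d-m}\sum_{i=0}^m\binom mi\,2^{-\langle i-(m-s)/2\rangle}.
\]
The work closest to ours is the following theorem of Grytczuk, Kisielewicz and Przes\l awski.

\begin{theorem}[\cite{GKP}]\label{thm:GKP}
If $d\ge2s$ is even, then $n(d-s,d)\ge N(s,d)$. For fixed $s$ and $d\to\infty$, we have $n(d-s,d)=\big(\frac12+\frac1{2^{s+1}}+o(1)\big)2^d$.
\end{theorem}

For fixed $s\ge2$, the upper bounds of~\cite{CWXY} exceed $N(s,d)$ by $\Theta(2^dd^{-3/2})$. To our knowledge, $n(k,d)$ has not been determined for any infinite set of pairs with $2\le k\le d-2$. Our main result closes the gap for every $s$.

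\begin{theorem}\label{thm:exact}
For every $s\ge2$ there is $d_0(s)$ such that
\[
n(d-s,d)=N(s,d)\qquad\text{for all }d\ge d_0(s).
\]
If $d$ is even, then the equality holds whenever $d\ge s2^{s+1}$, and for $s\in\{2,3\}$ it holds whenever $d\ge2s$.
\end{theorem}

The threshold has to be exponential in $s$; see Remark~\ref{rmk:threshold}. All six numbers in~\eqref{eq:six} are values of $N(s,d)$, and the four with even $d$ are instances of the following formulas.

\begin{cor}
For all even $d\ge4$ and all even $d\ge6$, respectively,
\[
n(d-2,d)=5\cdot2^{d-3}-\frac12\binom{d-2}{d/2-1},\qquad
n(d-3,d)=9\cdot2^{d-4}-3\binom{d-3}{d/2-2}.
\]
\end{cor}

Our second result concerns $k$ proportional to $d$. Let $H$ be the binary entropy function. The bounds of~\cite{AGKP,CWXY} give the exponential growth rate of $n(k,d)$ when $k\ge2d/3$. We extend this range to $k\ge(2-\sqrt2)d\approx0.586d$.

\begin{theorem}\label{thm:rate}
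For all $1\le k\le d$,
\[
n(k,d)\le2^{d/2}(1+\sqrt2)^{k/2}.
\]
If $k\ge(2-\sqrt2)d$, then, with an absolute constant $c>0$,
\[
\frac c{\sqrt d}\,2^{H(k/2d)d}\le n(k,d)\le2^{H(k/2d)d}.
\]
\end{theorem}

This is exponentially better than Theorems~\ref{thm:HS} and~\ref{thm:CWXY} for every fixed ratio $k/d\in[0.1,2/3)$; see Section~\ref{sec:comparison}. Table~\ref{tab} gives some numerical consequences of our results.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
$k$&$d$&Bound in~\cite{CWXY}&This paper&$k$&$d$&Bound in~\cite{CWXY}&This paper\\\hline
5&8&117&\textbf{114}&17&20&520540&\textbf{516894}\\\hline
7&10&481&\textbf{471}&18&20&632265&\textbf{631050}\\\hline
8&10&608&\textbf{605}&2&10&95&77\\\hline
9&12&1957&\textbf{1926}&5&20&17690&9273\\\hline
10&12&2444&\textbf{2434}&10&20&96485&83980\\\hline
\end{tabular}
\caption{Upper bounds on $n(k,d)$, with exact values in bold.}\label{tab}
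\end{table}

The proof of Theorem~\ref{thm:exact} starts from the weighted count of~\cite{CWXY}, which sorts the points of $\{0,1\}^d$ by the dimension of the subcube covering them. The new observation is that a point in an intermediate class typically has $s$ neighbors in its own class. Some come from its own subcube, and the others come from the subcube covering its antipode. Hence the sets to which Kleitman's theorem is applied have small edge boundary, and Theorem~\ref{thm:edge} says exactly what this costs in size. For odd $d$ we need $s+1$ such neighbors, and the last one is found by a Fourier-analytic argument.

\medskip
\noindent\textbf{Notations.}
We identify $\{0,1\}^n$ with the power set of $[n]$ and with the vertex set of the cube graph. For a point $x$, let $|x|$ be its weight, $\bar x$ its antipode, and $x\oplus i$ its neighbor in direction $i$. Put $\sigma(x)=2|x|-n$. For $A\subseteq\{0,1\}^n$, let $\partial A$ be the set of edges with exactly one end in $A$, and put
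\[
\mu(A)=2^{-n}|A|,\qquad e(A)=2^{-n}|\partial A|,\qquad p_n(l)=2^{-n}\binom nl.
\]
A function on the cube is \emph{Lipschitz} if it changes by at most $1$ along every edge. Expectations over a cube are taken with respect to $\mu$.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} lists the known results that we use. Theorem~\ref{thm:rate} is proved in Section~\ref{sec:rate}. Theorem~\ref{thm:exact} is proved for even $d$ in Section~\ref{sec:even} and for odd $d$ in Section~\ref{sec:odd}. Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

For $u,v\in\{0,1,*\}^d$, let $d_H(u,v)$ count the positions in which one vector has $0$ and the other has $1$. The symbol $*$ is called a \emph{joker}. A vector $u$ \emph{covers} the points of $\{0,1\}^d$ obtained by filling in its jokers. We call $U\subseteq\{0,1,*\}^d$ a \emph{packing} if its members are at pairwise distance at least $1$, that is, if they cover disjoint subcubes. A packing in which all distances are at most $k$ is a \emph{$k$-neighborly code}.

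\begin{prop}[{\cite[Section 2]{AGKP}}]
The largest size of a $k$-neighborly code in $\{0,1,*\}^d$ is $n(k,d)$.
\end{prop}

Call $A\subseteq\{0,1\}^n$ \emph{$t$-agreeing} if $d_H(x,y)\le n-t$ for all $x,y\in A$. For $m\le n$ with $m\equiv t\pmod2$, let
\[
F_{m,t}=\{x\in\{0,1\}^n:\ x_1+\dots+x_m\le(m-t)/2\}.
\]
This set is $t$-agreeing, and $\mu(F_{m,t})$ and $e(F_{m,t})$ do not depend on $n$. For $|t|\le m$, conditioning on two coordinates gives
\begin{equation}\label{eq:step}
\mu(F_{m+2,t})-\mu(F_{m,t})=\frac{t-1}{2(m-t+2)}\,p_m\Big(\frac{m-t}2\Big).
\end{equation}

\begin{theorem}[Kleitman~\cite{Kleitman}]\label{thm:Kleitman}
Let $1\le t\le n$, and let $m\in\{n-1,n\}$ have the parity of $t$. Every $t$-agreeing set $A\subseteq\{0,1\}^n$ satisfies $\mu(A)\le\mu(F_{m,t})$.
\end{theorem}

We use Harper's vertex-isoperimetric theorem in the following form. Here $A^+$ is the set of points within distance $1$ of $A$.

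\begin{theorem}[\cite{Harper,Lovasz}]\label{thm:Harper}
Let $1\le l\le n-2$ and $0\le\xi\le1$. If $A\subseteq\{0,1\}^n$ and $\mu(A)\ge\sum_{i<l}p_n(i)+\xi p_n(l)$, then
\[
\mu(A^+)\ge\sum_{i\le l}p_n(i)+\xi^{1-1/(n-l)}p_n(l+1).
\]
\end{theorem}

Indeed, Harper's theorem reduces the statement to a set consisting of the layers below $l$ and a $\xi$-fraction of layer $l$. Put $L=n-l$ and write $\xi\binom nL=\binom vL$ with $v\ge L$, assuming $\xi>0$. Then $\xi=\prod_{0\le i<L}\frac{v-i}{n-i}$. By Lov\'asz's form of the Kruskal--Katona theorem, the density of the upper shadow is at least this product with its smallest factor removed, hence at least $\xi^{1-1/L}$. Note also that
\begin{equation}\label{eq:xi}
\xi^{1-1/L}\ge\xi+\frac{\xi\ln(1/\xi)}L\ge\xi+\frac{\xi(1-\xi)}L.
\end{equation}

We need some basic Fourier analysis; see~\cite{OD}. For a real function $y$ on a cube, let $D_iy(x)=\frac12\big(y(x\cup\{i\})-y(x\setminus\{i\})\big)$. Let $\chi_T(x)=(-1)^{|x\cap T|}$ and $\hat y(T)=\E[y\chi_T]$. Then $\E[y\sigma]=\sum_i\E D_iy$, $(\E D_iy)^2=\hat y(\{i\})^2$ and $\sum_i\E(D_iy)^2=\sum_T|T|\hat y(T)^2$. Consequently,
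\begin{equation}\label{eq:Poincare}
\Var y\le\frac12\sum_i\big(\E(D_iy)^2+(\E D_iy)^2\big)\le\sum_i\E(D_iy)^2.
\end{equation}

\begin{theorem}[Friedgut~\cite{Friedgut}]\label{thm:Friedgut}
For all $I,\varepsilon>0$ there is $r$ with the following property. If $y:\{0,1\}^n\to\{-1,1\}$ satisfies $\sum_i\PP(y(x)\ne y(x\oplus i))\le I$, then $y$ agrees, outside a set of measure at most $\varepsilon$, with a $\pm1$-valued function of at most $r$ coordinates.
\end{theorem}

\section{The growth rate of $n(k,d)$}\label{sec:rate}

We deduce Theorem~\ref{thm:rate} from a weighted statement about two packings. This statement can be proved one coordinate at a time, in the manner of Talagrand's concentration inequalities~\cite{Talagrand}. Throughout the section, $0<\rho<1$ and $Z=\max\{2,(1+\rho)^2\}$.

\begin{theorem}\label{thm:cross}
Let $U,V\subseteq\{0,1,*\}^d$ be packings with nonnegative weights $w$ and $w'$ such that $w(u)w'(v)\le\rho^{d_H(u,v)}$ for all $u\in U$ and $v\in V$. Then
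\[
\Big(\sum_{u\in U}w(u)\Big)\Big(\sum_{v\in V}w'(v)\Big)\le Z^d.
\]
\end{theorem}

The bound is attained for all $\rho$ and $d$. Take either $U=V=\{0,1\}^d$ with weights $\rho^{|u|}$, or $U=\{0,1\}^d$ and $V=\{*\}^d$ with weights $1$.

\begin{claim}\label{cl:six}
Suppose that $a_0,a_1,a_*,b_0,b_1,b_*\ge0$ satisfy
\[
(a_i+a_*)(b_j+b_*)\le1\quad\text{and}\quad(a_i+\rho a_*)(b_{1-i}+\rho b_*)\le\rho
\]
for all $i,j\in\{0,1\}$. Then $(a_0+a_1+a_*)(b_0+b_1+b_*)\le Z$.
\end{claim}

\begin{poc}
We may assume that neither triple vanishes. After scaling the triples by reciprocal factors, we have $a_i+a_*\le1$ and $b_i+b_*\le1$. Put $X=1-(1-\rho)a_*$ and $X_i=a_i+\rho a_*$, and define $Y,Y_i$ in the same way from the second triple. Then
\[
X,Y\in[\rho,1],\qquad X_i\le X,\qquad Y_i\le Y,\qquad X_iY_{1-i}\le\rho.
\]
With $c=\max\{0,\frac{1-2\rho}{1-\rho}\}\in[0,1]$, the product in question is at most
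\[
P=\big(X_0+X_1+c(1-X)\big)\big(Y_0+Y_1+c(1-Y)\big).
\]
We show that $P$ is at most the maximum of
\[
Q(X,Y)=\big(c+(1-c)X+\rho/Y\big)\big(c+(1-c)Y+\rho/X\big)
\]
on the region $0<X,Y\le1$, $XY\ge\rho$.

If $XY\le\rho$, then $P\le(c+(2-c)X)(c+(2-c)Y)\le Q(\rho/Y,Y)$. If $XY>\rho$, increase $X_i$ and $Y_{1-i}$ within their bounds until $X_iY_{1-i}=\rho$. Now $X_i\in[\rho/Y,X]$, and $P$ is convex in $(\log X_0,\log X_1)$, so we may take each $X_i$ to be an endpoint. Different endpoints give $P=Q(X,Y)$. The choice $X_0=X_1=X$ gives $P\le Q(X,\rho/X)$, because $Y\ge\rho/X$. The remaining choice is symmetric.

Finally, $Q$ is convex in $(\log X,\log Y)$, and in these coordinates the region is a triangle. At its vertices, $Q(1,1)=(1+\rho)^2$ and $Q(1,\rho)=Q(\rho,1)=\max\{2,4\rho\}$. Both values are at most $Z$.
\end{poc}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
We use induction on $d$, the case $d=0$ being trivial. Split $U$ into $U_0,U_1,U_*$ according to the last symbol, with total weights $a_0,a_1,a_*$. Split $V$ likewise, with total weights $b_0,b_1,b_*$. Deleting the last coordinate preserves distances inside $U_i\cup U_*$ and inside $V_j\cup V_*$, so it turns these sets into packings. Hence $(a_i+a_*)(b_j+b_*)\le Z^{d-1}$.

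The deletion lowers all distances between $U_i$ and $V_{1-i}$ by one. So the hypothesis still holds for $U_i\cup U_*$ and $V_{1-i}\cup V_*$ if we multiply the weights on $U_*$ by $\rho$ and divide those on $V_{1-i}$ by $\rho$. This gives $(a_i+\rho a_*)(b_{1-i}+\rho b_*)\le\rho Z^{d-1}$. Claim~\ref{cl:six} completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Apply Theorem~\ref{thm:cross} to two copies of a $k$-neighborly code, with all weights equal to $\rho^{k/2}$. We obtain
\begin{equation}\label{eq:rho}
n(k,d)\le(1+\rho)^d\rho^{-k/2}\qquad\text{for }\sqrt2-1\le\rho<1.
\end{equation}
The choice $\rho=\sqrt2-1$ gives the first bound. For $(2-\sqrt2)d\le k<d$, the choice $\rho=k/(2d-k)$ gives $2^{H(k/2d)d}$, and the case $k=d$ is trivial. The lower bound follows from Stirling's formula, since a Hamming ball of radius $\lfloor k/2\rfloor$ is a $k$-neighborly code.
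\end{proof}

\subsection{Comparison with known bounds}\label{sec:comparison}

Let $k/d\to\gamma\in(0,2/3)$. The term with $j\approx d/3-k/2$ shows that the bound in Theorem~\ref{thm:CWXY} is at least $2^{k/2-o(d)}(3/2)^d$. Up to the factor $2^{o(d)}$, this is~\eqref{eq:rho} with $\rho=1/2$. The exponent in~\eqref{eq:rho} is strictly increasing for $\rho>\gamma/(2-\gamma)$, and $\gamma/(2-\gamma)<1/2$. Thus Theorem~\ref{thm:rate} is exponentially stronger.

The bound in Theorem~\ref{thm:HS} is $2^{(H(\gamma)+\gamma+o(1))d}$. The concave function $H(\gamma)+\gamma-\frac12-\frac\gamma2\log_2(1+\sqrt2)$ is positive at $0.1$ and at $2/3$. So Theorem~\ref{thm:rate} also improves this bound exponentially for $0.1\le\gamma<2/3$.

\section{Exact values of $n(d-s,d)$ for even $d$}\label{sec:even}

Fix $s\ge2$ and $d\ge2s$, and let $m$ be as in the definition of $N(s,d)$. Until Section~\ref{sec:evenproof}, the parity of $d$ is arbitrary.

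\subsection{The lower bound}

For completeness, we verify the construction of~\cite{GKP}.

\begin{prop}\label{prop:lower}
We have $n(d-s,d)\ge N(s,d)$.
\end{prop}

\begin{proof}
Appending a free binary coordinate reduces odd $d$ to even $d$, so let $d=m+s$. For $x\in\{0,1\}^m$, put $j=\langle|x|-(m-s)/2\rangle$. Choose $y\in\{0,1\}^s$ of weight $j$ and of the form $(x_1,\dots,x_p,c,\dots,c)$. This is possible with $c=0$ if $x_1+\dots+x_s\ge j$, and with $c=1$ otherwise. Take all vectors $(x,z)$ for which $z\in\{0,1,*\}^s$ has its jokers exactly at the ones of $y$. They form a packing of size $N(s,d)$.

Let $n_0$ and $n_1$ count the common zeros and the common ones of two vectors. The distance between $(x,z)$ and $(x',z')$ is at most $m-n_0(x,x')+n_0(y,y')$, so it suffices to prove $n_0(y,y')\le n_0(x,x')$. This is clear if $j=s$ or $j'=s$. Otherwise, assume $p\le p'$. If $c=1$, the common zeros of $y,y'$ lie in the first $p$ positions, and we are done. If $c=0$, then $n_1(y,y')\le n_1(x,x')$ for the same reason, while
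\[
n_0(y,y')-n_1(y,y')=s-j-j'\le m-|x|-|x'|=n_0(x,x')-n_1(x,x').\qedhere
\]
\end{proof}

\subsection{Kleitman's theorem and the edge boundary}

The next theorem holds in every dimension. It implies that a $t$-agreeing set whose edge boundary is at most that of $F_{m,t}$ has measure at most that of $F_{m,t}$. Put
\[
\kappa(m,t)=\frac{m-1}{t-1}+t-1,
\]
and note that $0<\kappa(m,t)\le m=\kappa(m,2)$ for $2\le t\le m$.

\begin{theorem}\label{thm:edge}
Let $2\le t\le m$ and $m\equiv t\pmod2$. For every $n$ and every $t$-agreeing set $A\subseteq\{0,1\}^n$,
\[
e(A)-e(F_{m,t})\ge\kappa(m,t)\big(\mu(A)-\mu(F_{m,t})\big).
\]
\end{theorem}

Write $\Phi_\kappa(A)=\kappa\mu(A)-e(A)$. We lower the dimension by an exchange taken from the generating set method of Ahlswede and Khachatrian~\cite{AK}; see also Filmus~\cite{Filmus}.

\begin{claim}\label{cl:reduce}
Let $n\ge t$, and suppose that $n\not\equiv t\pmod2$ or $\kappa\le\kappa(n,t)$. For every $t$-agreeing $A\subseteq\{0,1\}^n$ there is a $t$-agreeing $A'\subseteq\{0,1\}^{n-1}$ with $\Phi_\kappa(A')\ge\Phi_\kappa(A)$.
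\end{claim}

\begin{poc}
Compressing upwards in a coordinate preserves size and increases neither the diameter nor the edge boundary. So we may assume that $A$ is an up-set. It is then $t$-intersecting, because $x$ and $y\cup\bar x$ agree exactly on $x\cap y$. An up-set satisfies $e(A)=\E[1_A\sigma]$, so
\begin{equation}\label{eq:linear}
\Phi_\kappa(A)=\E[1_A(\kappa-\sigma)].
\end{equation}
The usual shifts preserve $t$-intersecting up-sets and the size of each layer~\cite{FranklShift}. So we may also assume that $A$ is shifted.

Let $B_0=\{x\subseteq[n-1]:x\in A\}$, $B_1=\{x\subseteq[n-1]:x\cup\{n\}\in A\}$ and $D=B_1\setminus B_0$. Since $A$ is shifted, $x\cup\{i\}\in B_0$ whenever $x\in B_1$ and $i\in[n-1]\setminus x$. This has two consequences. First, every family between $B_0$ and $B_1$ is an up-set. Second, if $x,y\in B_1$ and $|x\cap y|<t$, then $x,y\in D$, $|x\cap y|=t-1$ and $x\cup y=[n-1]$. In that case $|x|+|y|=2h$, where $h=(n+t-2)/2$.

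We form a random family $A'$ from $B_0$. According to a fair coin, add either all $x\in D$ with $|x|>h$ or all $x\in D$ with $|x|<h$. Then choose $i\in[n-1]$ uniformly, and add all $x\in D$ with $|x|=h$ and $i\notin x$. By the above, $A'$ is a $t$-intersecting up-set. By~\eqref{eq:linear}, with $\sigma$ now taken in dimension $n-1$,
\[
2^{n-1}\big(\E\Phi_\kappa(A')-\Phi_\kappa(A)\big)=\sum_{x\in D}\Big(\PP(x\in A')(\kappa-\sigma(x))-\frac{\kappa-\sigma(x)-1}2\Big).
\]
A term with $|x|\ne h$ equals $1/2$. Terms with $|x|=h$ occur only if $n\equiv t\pmod 2$. For them $\sigma(x)=t-1$ and $\PP(x\in A')=\frac12-\frac{t-1}{2(n-1)}$, so each equals
\begin{equation}\label{eq:gain}
\frac{t-1}{2(n-1)}\big(\kappa(n,t)-\kappa\big)\ge0.
\end{equation}
Hence some outcome of $A'$ is as required.
\end{poc}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $\kappa=\kappa(m,t)$. We prove $\Phi_\kappa(A)\le\Phi_\kappa(F_{m,t})$ by induction on $m$. By adding free coordinates, we may assume $n\ge m$. If $m=t$, Claim~\ref{cl:reduce} brings us to dimension $t-1$, where a $t$-agreeing set is empty. Thus $\Phi_\kappa(A)\le0=\Phi_\kappa(F_{t,t})$.

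If $m\ge t+2$, Claim~\ref{cl:reduce} allows us to assume $n=m-2$. Put $\kappa'=\kappa(m-2,t)<\kappa$. By induction and Theorem~\ref{thm:Kleitman},
\[
\Phi_\kappa(A)=\Phi_{\kappa'}(A)+(\kappa-\kappa')\mu(A)\le\Phi_\kappa(F_{m-2,t}).
\]
Finally, apply the exchange above to the antipode of $F_{m,t}$ in dimension $m$. Here $D$ is the layer $|x|=h$, and every outcome is a copy of $F_{m-2,t}$. So~\eqref{eq:gain} gives $\Phi_\kappa(F_{m-2,t})=\Phi_\kappa(F_{m,t})$.
\end{proof}

\subsection{From a code to a Lipschitz function}\label{sec:setup}

Let $U\subseteq\{0,1,*\}^d$ be a $(d-s)$-neighborly code. If $x\in\{0,1\}^d$ is covered by a member of $U$, let $J(x)$ be the set of joker positions of that member, and put $\nu(x)=|J(x)|$. Otherwise put $\nu(x)=\infty$. As in~\cite{CWXY}, we have $|U|=\sum_x2^{-\nu(x)}$. The points $x$ and $\bar y$ differ in $d-d_H(x,y)$ positions. So if both are covered, then
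\begin{equation}\label{eq:jokers}
|J(x)\cup J(\bar y)|+d_H(x,y)\ge s.
\end{equation}

We replace $\nu$ by a minimal function, as in the construction of the injective hull of a metric space~\cite{Isbell}.

\begin{claim}
There is a Lipschitz function $g:\{0,1\}^d\to\{0,1,\dots,s\}$ such that $g\le\nu$ and $g(x)+g(\bar x)=s$ for all $x$.
\end{claim}

\begin{poc}
Consider the integer functions $g$ with $0\le g\le\min\{\nu,s\}$ and
\[
g(x)+g(\bar y)+d_H(x,y)\ge s\qquad\text{for all }x,y.
\]
By~\eqref{eq:jokers}, $\min\{\nu,s\}$ is one of them. Take a minimal one. The constraints with $\bar y=x$ hold automatically, so minimality gives
\[
g(x)=\max\Big\{0,\ \max_y\big(s-g(\bar y)-d_H(x,y)\big)\Big\}.
\]
Hence $g$ is Lipschitz. If $g(x)>0$ and $y$ attains the maximum, then $g(\bar x)\le g(\bar y)+d_H(x,y)=s-g(x)$. The bound $g(\bar x)\le s-g(x)$ also holds if $g(x)=0$. The reverse inequality is the constraint with $y=x$.
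\end{poc}

Put $L_j=\{g=j\}$ and $A_j=\{g\le j\}$. If $x\in A_i$ and $y\in A_j$, then
\begin{equation}\label{eq:agree}
d-d_H(x,y)=d_H(x,\bar y)\ge g(\bar y)-g(x)\ge s-i-j.
\end{equation}
In particular, $A_j$ is $(s-2j)$-agreeing.

We compare $g$ with $g^*(x)=\langle x_1+\dots+x_m-(m-s)/2\rangle$, which satisfies $\sum_x2^{-g^*(x)}=N(s,d)$. For $0\le j\le s-1$ we have $\{g^*\le j\}=F_{m,s-2j}$. Define
\[
\alpha_j=\mu(A_j)-\mu(F_{m,s-2j}),\qquad\eta_j=e(A_j)-e(F_{m,s-2j}).
\]
Since $A_{s-1-j}$ is the complement of the antipode of $A_j$, we have $\alpha_{s-1-j}=-\alpha_j$ and $\eta_{s-1-j}=\eta_j$.

Call $x$ \emph{good} if $\nu(x)=g(x)$ and \emph{bad} otherwise, and let
\[
\Lambda=2^{-d}\sum_{x\text{ bad}}2^{-g(x)-1}.
\]
Then $2^{-d}|U|\le\E2^{-g}-\Lambda$, and $\E2^{-g}=2^{-s}+\sum_{j<s}2^{-j-1}\mu(A_j)$. Therefore
\begin{equation}\label{eq:count}
\frac{|U|-N(s,d)}{2^d}\le\sum_{0\le j\le(s-2)/2}w_j\alpha_j-\Lambda,\qquad\text{where }w_j=\frac1{2^{j+1}}-\frac1{2^{s-j}}>0.
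\end{equation}

For $0<j<s$, let $\phi_j$ be $2^{-d}$ times the number of pairs $(x,i)$ with $x,x\oplus i\in L_j$. Counting the edges at the points of $L_j$ gives
\begin{equation}\label{eq:degree}
e(A_{j-1})+e(A_j)+\phi_j=d\mu(L_j).
\end{equation}
Put $\delta_j=(d-m)\mu(L_j)-\phi_j$. The corresponding quantity for $g^*$ is zero, so~\eqref{eq:degree} yields
\begin{equation}\label{eq:delta}
\delta_j=\eta_{j-1}+\eta_j-m(\alpha_j-\alpha_{j-1}).
\end{equation}

\begin{claim}\label{cl:flat}
For $0<j<s$, we have $\phi_j\ge s\mu(L_j)-\big(j2^{j+1}+(s-j)2^{s-j+1}\big)\Lambda$.
\end{claim}

\begin{poc}
Let $\Gamma(x)=\{i\in J(x):x\oplus i\text{ is good}\}$ if $x$ is good, and $\Gamma(x)=\emptyset$ otherwise. If $i\in\Gamma(x)\cup\Gamma(\bar x)$, then $g(x\oplus i)=g(x)$. The sets $\Gamma(x)$ and $\Gamma(\bar x)$ are disjoint. Indeed, if both points are good, then $|J(x)|+|J(\bar x)|=s\le|J(x)\cup J(\bar x)|$ by~\eqref{eq:jokers}.

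Consider $\sum_{x\in L_j}(j-|\Gamma(x)|)$. A bad point contributes $j$. For a good point, each $i\in J(x)\setminus\Gamma(x)$ leads to a bad point $y\in L_{j-1}$ with $J(y)=J(x)$, and each such $y$ is reached at most $j$ times. So the sum is at most $j$ times the number of bad points in $L_{j-1}\cup L_j$, hence at most $j2^{j+1}\Lambda2^d$. Add the same estimate for $L_{s-j}$, which is the antipode of $L_j$.
\end{poc}

\begin{claim}\label{cl:recursion}
Let $1\le j\le s/2$ and $t=s-2j$. Then
\[
\delta_j\ge\begin{cases}
(m+\kappa(m,t+2))\alpha_{j-1}-(m-\kappa(m,t))\alpha_j&\text{if }t\ge2,\\
(2m+2)\alpha_{j-1}&\text{if }t=1,\\
4m\alpha_{j-1}&\text{if }t=0.
\end{cases}
\]
\end{claim}

\begin{poc}
For $t\ge2$, apply Theorem~\ref{thm:edge} to $A_{j-1}$ and $A_j$, and substitute in~\eqref{eq:delta}. For $t=0$, use $\alpha_j=-\alpha_{j-1}$ and $\eta_j=\eta_{j-1}\ge m\alpha_{j-1}$.

For $t=1$ we have $\alpha_j=0$. By~\eqref{eq:agree}, the set $A=(A_j\times\{0\})\cup(A_{j-1}\times\{1\})$ is $2$-agreeing. It satisfies
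\[
2\mu(A)=\mu(A_j)+\mu(A_{j-1}),\qquad2e(A)=e(A_j)+e(A_{j-1})+\mu(L_j).
\]
The same construction applied to $g^*$ gives a copy of $F_{m+1,2}$. So Theorem~\ref{thm:edge} gives $\eta_j+\eta_{j-1}-\alpha_{j-1}\ge(m+1)\alpha_{j-1}$, and we again substitute in~\eqref{eq:delta}.
\end{poc}

\subsection{Proof of Theorem~\ref{thm:exact} for even $d$}\label{sec:evenproof}

\begin{proof}[Proof of Theorem~\ref{thm:exact} for even $d$]
By Proposition~\ref{prop:lower} and~\eqref{eq:count}, it suffices to show $\sum_jw_j\alpha_j\le\Lambda$. Since $d-m=s$, Claim~\ref{cl:flat} says that
\[
\delta_j\le\big(j2^{j+1}+(s-j)2^{s-j+1}\big)\Lambda.
\]
Apply Claim~\ref{cl:recursion} for $j=\lfloor s/2\rfloor,\dots,1$ in turn, and recall that $0\le m-\kappa(m,t)\le m$. For every $i\le(s-2)/2$ we get
\[
\alpha_i\le\frac\Lambda m\sum_{j=1}^{s-1}j2^{j+1}=\frac{(s-2)2^{s+1}+4}m\,\Lambda.
\]
If $d\ge s2^{s+1}$, this is at most $\Lambda$, which suffices because $\sum_jw_j<1$.

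For $s=2$ and $m\ge2$, we have $w_0\alpha_0\le\frac14\cdot\frac{8\Lambda}{4m}\le\Lambda$. For $s=3$ and $m\ge3$, we have $w_0\alpha_0\le\frac38\cdot\frac{20\Lambda}{2m+2}\le\Lambda$.
\end{proof}

\begin{rmk}\label{rmk:threshold}
If $s$ is large and $d$ is the least even integer above $(4/3)^s$, then $n(d-s,d)>N(s,d)$. To see this, put $k=d-s$. For $x\in\{0,1\}^{k+2}$, let $j(x)=\max\{0,|x|-(k+2-s)/2\}$. Choose $J_x\subseteq x\cap[s-2]$ of size $j(x)$, discarding $x$ if this is impossible. Take all $(x,z)$ such that $z\in\{0,1,*\}^{s-2}$ has joker set $J_x$. This is a packing, and its distances are at most
\[
|x|+|y|-2|x\cap y|+s-2-j(x)-j(y)+|J_x\cap J_y|\le k.
\]
Before discarding, its size is $2^d\sum_{j\ge0}2^{-j-1}\mu(F_{k+2,s-2j})$. By~\eqref{eq:step}, this exceeds $N(s,d)$ by $\Omega(s2^dd^{-3/2})$. Given $|x\cap[s-2]|=a$, each positive value of $j(x)$ has probability $O(d^{-1/2})$. So discarding removes only $O(2^dd^{-1/2}\,\E2^{-a})=O(2^dd^{-3/2})$ vectors.
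\end{rmk}

\section{Exact values of $n(d-s,d)$ for odd $d$}\label{sec:odd}

For odd $d$ we have $d-m=s+1$, so Claim~\ref{cl:flat} falls short by one direction. We will instead find $s+1$ coordinates on which $g$ hardly depends.

The stability theorems of Frankl~\cite{FranklStab} and of Keevash and Long~\cite{KL} do not apply here. They treat sets within a small multiple of $2^dd^{-3/2}$ of Kleitman's bound, and our deficit is a larger multiple. We use influences instead, which O'Donnell and Wimmer~\cite{OW} applied to the stability of the Kruskal--Katona theorem.

\subsection{Two estimates for small separators}

Put $c_n=\sqrt{2/(\pi n)}\,\big(1-\frac1{4n}\big)$. For $l=n/2+\theta$ with $\theta=O(\sqrt n)$, Stirling's formula gives $p_n(l)=\Theta(c_n)$ and
\begin{equation}\label{eq:Stirling}
p_n(l)=c_n\Big(1-\frac{2\theta^2}n+O\Big(\frac{1+\theta^4}{n^2}\Big)\Big).
\end{equation}

\begin{lemma}\label{lem:profile}
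There is an absolute constant $C>0$ such that every Lipschitz function $f:\{0,1\}^n\to\{-1,0,1\}$ with mean $y$ satisfies
\[
\mu\{f=0\}\ge c_n\Big(1-\frac\pi4y^2-Cy^4-\frac C{n^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $\beta=\mu\{f=0\}$. By taking $C$ large, we may assume that $n$ is large, $|y|\le1/2$ and $\beta\le c_n$. Write
\[
\frac{1-y-\beta}2=\mu\{f=-1\}=\sum_{i<l}p_n(i)+\xi p_n(l),\qquad0\le\xi<1,
\]
and put $\theta=l+\xi-n/2$. The left side lies in $[1/5,3/4]$, so $\theta=O(\sqrt n)$. The layers in this range have measure $\Theta(c_n)$, and so in fact $\theta=O(1+|y|\sqrt n)$.

Since $\{f=-1\}^+\subseteq\{f\le0\}$, Theorem~\ref{thm:Harper} and~\eqref{eq:xi} give
\[
\beta\ge(1-\xi)p_n(l)+\Big(\xi+\frac{\xi(1-\xi)}{n-l}\Big)p_n(l+1)=c_n\Big(1-\frac{2\theta^2}n+O\Big(\frac{1+\theta^4}{n^2}\Big)\Big).
\]
Here we used~\eqref{eq:Stirling} and the identity $(1-\xi)(\theta-\xi)^2+\xi(\theta-\xi+1)^2=\theta^2+\xi(1-\xi)$. In particular, $\beta=c_n+O(c_n(1+\theta^2)/n)$.

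Summing~\eqref{eq:Stirling} from the middle of the cube gives
\[
\mu\{f=-1\}=\tfrac12+c_n(\theta-\tfrac12)+O\big(c_n(1+|\theta|^3)/n\big).
\]
Hence $y=-2c_n\theta+O(c_n(1+|\theta|^3)/n)$, and so $\frac\pi4y^2=2\theta^2/n+O((1+\theta^4)/n^2)$. The lemma follows because $(1+\theta^4)/n^2=O(n^{-2}+y^4)$.
\end{proof}

For a Lipschitz function $f:\{0,1\}^d\to\{-1,0,1\}$, we measure the excess over this bound by
\[
\Delta(f)=2d\Big(\frac{\mu\{f=0\}}{c_d}-1+\frac\pi4(\E f)^2\Big).
\]
Put $u_i=\min\{1,\E|D_if|/c_d\}$ and $v_i=\min\{1,|\E D_if|/c_d\}$.

\begin{lemma}\label{lem:block}
For every $M$ there is $\zeta>0$ such that the following holds for large $d$. If $f$ is as above, $|\E f|\le M/\sqrt d$, and $S\subseteq[d]$ has size $r$ with $1\le r\le\zeta\sqrt d$, then
\[
\Delta(f)\ge\sum_{i\in S}\Big(1-\frac{u_i+v_i^2}2\Big)-O_M\Big(\frac{r^2}d\Big).
\]
\end{lemma}

\begin{proof}
Put $n=d-r$ and $c=c_n\ge c_d$. For $z\in\{0,1\}^S$, let $y(z)$ and $\beta(z)$ be the mean of $f$ and the density of $\{f=0\}$ on the section $x_S=z$. By Lemma~\ref{lem:profile},
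\begin{equation}\label{eq:tau}
\tau(z):=\beta(z)-c\Big(1-\frac\pi4y(z)^2-Cy(z)^4-\frac C{n^2}\Big)\ge0.
\end{equation}
Let $\bar\tau=\E\tau$ and $\tau_i(z)=\frac12(\tau(z)+\tau(z\oplus i))$. An edge on which $f$ changes has an end in $\{f=0\}$. Therefore
\[
|D_iy(z)|\le\tfrac12\big(\beta(z)+\beta(z\oplus i)\big)\le c+\tau_i(z).
\]
As $|D_iy|\le1$, it follows that $(D_iy)^2\le\min\{|D_iy|,c\}^2+2\tau_i$. This gives $\E(D_iy)^2\le c^2u_i+2\bar\tau$. In the same way, $|\E D_iy|\le c+\bar\tau$ gives $(\E D_iy)^2\le c^2v_i^2+2\bar\tau$. By~\eqref{eq:Poincare},
\[
\E y^2\le(\E f)^2+c^2\sum_{i\in S}\frac{u_i+v_i^2}2+2r\bar\tau=O(r/d+r\bar\tau).
\]
Since also $\E y^2\le1$, we have $(\E y^2)^2=O(r^2/d^2+r\bar\tau)$. Next, $D_i(y^2)(z)=(y(z)+y(z\oplus i))D_iy(z)$, so~\eqref{eq:Poincare} gives $\Var(y^2)\le4rc^2\E y^2+8r\bar\tau$. Altogether, $\E y^4=O(r^2/d^2+r\bar\tau)$.

Averaging~\eqref{eq:tau}, we obtain
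\[
\mu\{f=0\}\ge c\Big(1-\frac\pi4(\E f)^2-\frac{\pi c^2}4\sum_{i\in S}\frac{u_i+v_i^2}2-O\Big(\frac{r^2}{d^2}\Big)\Big)+\bar\tau\big(1-O(rc)\big).
\]
The last term is nonnegative if $\zeta$ is small. It remains to substitute $c=c_d\big(1+\frac r{2d}+O(r^2/d^2)\big)$ and $\frac{\pi c^2}4=\frac1{2d}+O(r/d^2)$.
\end{proof}

\subsection{The structure of a larger code}

For the rest of the section, $s\ge2$ is fixed and $d$ is odd and large. We keep the notation of Section~\ref{sec:setup} and suppose, for a contradiction, that $|U|>N(s,d)$. Implied constants depend only on $s$.

By Theorem~\ref{thm:Kleitman} and~\eqref{eq:step}, we have $\alpha_j\le O(d^{-3/2})$ for $j\le(s-2)/2$. The right side of~\eqref{eq:count} is positive, so
\begin{equation}\label{eq:small}
|\alpha_j|=O(d^{-3/2})\ \text{ for all }j,\qquad\Lambda=O(d^{-3/2}).
\end{equation}
In particular, $\mu(L_j)=c_d(1+O(1/d))$ for $0<j<s$. Claim~\ref{cl:recursion} gives $\delta_1\ge-O(d^{-1/2})$, and hence
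\begin{equation}\label{eq:fewflat}
\phi_1=O(d^{-1/2}).
\end{equation}

For $0<j<s$, let $f_j=\sgn(g-j)$. By~\eqref{eq:Stirling} and~\eqref{eq:small}, we have $\E f_j=(s-2j)c_d+O(d^{-3/2})$ and
\[
\Delta(f_j)=s+1+\frac{2d(\alpha_j-\alpha_{j-1})}{c_d}+o(1)=O(1).
\]
By~\eqref{eq:count}, some $j\le(s-2)/2$ has $\alpha_j>0>\alpha_{s-1-j}$. So there is an index $0<j_0<s$ with $\alpha_{j_0}<\alpha_{j_0-1}$, and then
\begin{equation}\label{eq:budget}
\Delta(f_{j_0})\le s+1+o(1).
\end{equation}

By interchanging $0$ and $1$ in some coordinates, we may assume that $\E D_if_1\ge0$ for every $i$.

\begin{claim}\label{cl:orient}
For every $a\ge1$, the set $\{|\sigma|\ge a,\ f_1\ne\sgn\sigma\}$ has measure $O(1/a)$. Moreover, there is an odd integer $b\in[3\sqrt d,4\sqrt d]$ such that only $O(2^d/\sqrt d)$ edges of $\partial A_0$ have an end with $|\sigma|=b$.
\end{claim}

\begin{poc}
Split $[d]$ into $O(\sqrt d)$ sets to which Lemma~\ref{lem:block} applies with $f=f_1$. Each summand in that lemma is at least $(1-v_i)/2$, so $\sum_{i=1}^d(1-v_i)=O(\sqrt d)$. Therefore
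\[
\E[f_1\sigma]=\sum_i\E D_if_1\ge dc_d-O(1).
\]
On the other hand, $\E|\sigma|=dp_{d-1}(\frac{d-1}2)=dc_d+o(1)$. So $\E[|\sigma|-f_1\sigma]=O(1)$, which proves the first assertion.

We can now choose an odd $a\in[\sqrt d,2\sqrt d]$ with $\mu\{|\sigma|=a,\ f_1\ne\sgn\sigma\}=O(1/d)$. Let $f'$ equal $f_1$ on $\{|\sigma|\le a\}$ and $\sgn\sigma$ elsewhere. Then
\[
2^{-d}\sum_{\text{edges }xy}|f'(x)-f'(y)|\ge\E[f'\sigma]\ge\E[f_1\sigma]\ge dc_d-O(1).
\]
The edges leaving $\{|\sigma|\le a\}$ contribute $O(1)$ to the left side. So at least $2^d(dc_d-O(1))$ edges of $\partial A_0\cup\partial A_1$ lie inside $\{|\sigma|\le a\}$. By~\eqref{eq:degree}, only $O(2^d)$ edges of $\partial A_0\cup\partial A_1$ remain. Averaging over $b$ finishes the proof.
\end{poc}

Let $W=\{|\sigma|\le b\}$. Choose $\omega_1,\dots,\omega_d\in[0,1]$ independently and uniformly, and let $x^l$ be the set of indices of the $l$ smallest values. Then $\mathcal C=(x^0,\dots,x^d)$ is a uniformly random maximal chain. Call it \emph{regular} if there is an integer $h$, its \emph{height}, such that $|h-d/2|\le d^{0.4}$ and
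\[
g(x^l)=\langle l-h\rangle\qquad\text{whenever }x^l\in W.
\]

\begin{claim}\label{cl:regular}
The chain is regular with probability $1-o(1)$, and $e(A_0)=(\frac12+o(1))dc_d$. Given regularity, the point $x^{h+j}$ is within total variation distance $o(1)$ of a uniform point of $L_j$, for each $0<j<s$. Likewise, the edge $x^hx^{h+1}$ is within distance $o(1)$ of a uniform edge of $\partial A_0$.
\end{claim}

\begin{poc}
By Claim~\ref{cl:orient} and averaging, there is an odd $a\in[d^{0.4},2d^{0.4}]$ such that $g=0$ on all but an $O(d^{-0.3})$ fraction of the layer $\sigma=-a$. By symmetry, $g=s$ on almost all of the layer $\sigma=a$. So with probability $1-o(1)$, the chain passes from $g=0$ to $g=s$ between these layers, and meets every $L_j$ there.

A given point lies on $\mathcal C$ with probability $(1+o(1))/(c_d2^d)$ if $|\sigma|=O(d^{0.4})$, and with probability $O(1/(c_d2^d))$ if it is in $W$. Since $|L_j|=(1+o(1))c_d2^d$, all but $o(|L_j|)$ points of $L_j$ have $|\sigma|\le a$. Hence the expected number of points of $\mathcal C$ in $L_j\cap W$ is $1+o(1)$. With probability $1-o(1)$ there is then exactly one such point for each $0<j<s$. As $g$ is Lipschitz, the chain is regular.

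The point $x^{h+j}$ takes each value with probability at most $(1+o(1))/|L_j|$, so it is nearly uniform. Similarly, each of the edges $x^hx^{h+1}$ and $x^{h+1}x^{h+2}$ takes each value with probability at most $(1+o(1))/(dc_d2^{d-1})$. So $e(A_0)$ and $e(A_1)$ are both at least $(\frac12-o(1))dc_d$. By~\eqref{eq:degree} both bounds are asymptotically tight, and the remaining assertions follow.
\end{poc}

Let $\mathcal E$ consist of the edges of $\partial A_0$ inside $W$ whose end in $A_0$ has even weight. Put $\Psi=1$ if $\mathcal C$ contains an odd number of edges of $\mathcal E$, and $\Psi=-1$ otherwise. For a regular chain, $\Psi=(-1)^h$.

Let $X_i$ be the indicator of $\omega_i<1/2$, and let $R_i=|\omega_i-1/2|$. These $2d$ variables are independent and determine the chain, so we write $\Psi=\Psi(X,R)$. Put
\[
q_i=\PP\big(\Psi(X,R)\ne\Psi(X\oplus i,R)\big).
\]
Fix a sufficiently small $\varepsilon=\varepsilon(s)>0$. From now on, $o(1)$ terms may depend on $\varepsilon$, but implied constants do not.

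\begin{claim}\label{cl:junta}
There is $S\subseteq[d]$, of size bounded in terms of $s$ and $\varepsilon$, such that the function $\psi(z)=\E[\Psi\mid X_S=z]$ satisfies $\E\psi^2\ge1-4\varepsilon$.
\end{claim}

\begin{poc}
Call a two-dimensional face of the cube \emph{odd} if it contains an odd number of edges of $\mathcal E$. Suppose that an odd face lies in $W$. If $A_0$ contained one, three, or two opposite vertices of it, then the face would have an even number of edges of $\partial A_0$, whose ends in $A_0$ all have the same parity. So $A_0$ contains exactly two adjacent vertices of the face, and the other two form an edge inside $L_1$. An odd face not lying in $W$ contains an edge of $\partial A_0$ with an end in $\{|\sigma|=b\}$. Each edge is in $d-1$ faces. By~\eqref{eq:fewflat} and Claim~\ref{cl:orient}, there are thus $O(2^d\sqrt d)$ odd faces. All of them meet $W$.

Move $\omega_i$ continuously to a new value. When it passes $\omega_l$, the chain moves across the face with directions $i,l$ and lowest vertex $\{a\ne i:\omega_a<\omega_l\}$, and $\Psi$ changes only if this face is odd. Fix an odd face with directions $i,l$ and lowest vertex $x$. The event $\{a\ne i:\omega_a<\omega_l\}=x$ is independent of $\omega_i$ and has probability
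\[
\frac1{(d-1)\binom{d-2}{|x|}}=O\Big(\frac1{2^d\sqrt d}\Big).
\]
Summing over the odd faces gives $\sum_iq_i=O(1)$.

Given the same event, $\omega_l$ has the beta distribution with parameters $|x|+1$ and $d-1-|x|$. So the conditional mean of $R_l$ is $O(d^{-1/2})$. If we resample $R_i$ and keep $X_i$, then $\omega_i$ passes $\omega_l$ with probability $O(R_l)$. Hence
\[
\sum_i\PP(\Psi\text{ changes when }R_i\text{ is resampled})=O(d^{-1/2}).
\]
The Efron--Stein inequality bounds $\E\Var(\Psi\mid X)$ by twice this sum. So $\PP(\Psi(X,R)\ne\Psi(X,R'))=O(d^{-1/2})$ for an independent copy $R'$ of $R$.

By Markov's inequality, we can fix a value $R'$ for which this probability is $O(d^{-1/2})$ and $\sum_i\PP(\Psi(X,R')\ne\Psi(X\oplus i,R'))=O(1)$. Theorem~\ref{thm:Friedgut} now gives a set $S$ of bounded size and a $\pm1$-valued function $G$ with $\PP(\Psi\ne G(X_S))\le\varepsilon$. Then $\E\psi^2\ge(\E[\psi G])^2\ge(1-2\varepsilon)^2$.
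\end{poc}

With probability $1-o(1)$, every $i\in S$ has $R_i\ge d^{-1/4}$, and is added to the chain before it enters $W$ (if $X_i=1$) or after it leaves $W$ (if $X_i=0$). In that case, every point of $\mathcal C$ in $W$ agrees with $X$ on $S$.

The next claim supplies the missing direction.

\begin{claim}\label{cl:Fourier}
If $T\subseteq S$ and $|T|\le s$, then $\hat\psi(T)=o(1)$. Consequently,
\[
\sum_{i\in S}q_i\ge(s+1)(1-4\varepsilon)-o(1).
\]
\end{claim}

\begin{poc}
Let $\chi=\chi_{[d]\setminus T}$. With probability $1-o(1)$,
\begin{equation}\label{eq:character}
\Psi\chi_T(X)=(-1)^j\chi(x^{h+j})\qquad\text{for }0\le j<s.
\end{equation}

First let $|T|<s$. The set $\{\nu=s\}$ is a disjoint union of $s$-dimensional subcubes. Each has a direction outside $T$, so $\chi$ sums to zero on it. This set differs from $L_s$ only in bad points, and $L_s$ is the antipode of $A_0$. So~\eqref{eq:small} gives $\sum_{x\in A_0}\chi(x)=O(2^dd^{-3/2})$.

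For $i\notin T$, the two ends of an edge in direction $i$ inside $A_0$ cancel in this sum. So the sum equals the sum of $\chi$ over the ends in $A_0$ of the edges of $\partial A_0$ in direction $i$. The directions in $T$ account for at most $s|L_1|=o(|\partial A_0|)$ edges of $\partial A_0$, and $|\partial A_0|=\Theta(2^d\sqrt d)$. Thus the mean of $\chi$ at the end in $A_0$ of a uniform edge of $\partial A_0$ is $o(1)$. By Claim~\ref{cl:regular} and~\eqref{eq:character} with $j=0$, we get $\hat\psi(T)=o(1)$.

Now let $|T|=s$, and let $a_j$ be the mean of $\chi$ on $L_j$. Claim~\ref{cl:regular} and~\eqref{eq:character} give $\hat\psi(T)=(-1)^ja_j+o(1)$ for $0<j<s$. Since $L_{s-1}$ is the antipode of $L_1$, we have $a_{s-1}=(-1)^{d-s}a_1$. So $\hat\psi(T)$ equals both $-a_1+o(1)$ and $(-1)^{d-1}a_1+o(1)$. As $d$ is odd, $\hat\psi(T)=o(1)$.

Finally, $q_i\ge\E(D_i\psi)^2$ by Jensen's inequality. So $\sum_{i\in S}q_i\ge\sum_T|T|\hat\psi(T)^2$, and Claim~\ref{cl:junta} gives the last assertion.
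\end{poc}

\begin{claim}\label{cl:free}
There is $T\subseteq[d]$ of size $s+1$ such that $\E|D_if_j|=O(\varepsilon c_d)$ for all $i\in T$ and $0<j<s$.
\end{claim}

\begin{poc}
Fix $i\in S$, and let $\mathcal C'$ be the chain given by $(X\oplus i,R)$. With probability $1-o(1)$, both chains are regular, with heights $h$ and $h'$, and $x\oplus i\in\mathcal C'$ for every $x\in\mathcal C$ with $|\sigma(x)|\le\sqrt d$. For these points,
\[
g(x^l)=\langle l-h\rangle,\qquad g(x^l\oplus i)=\langle l-h+a\rangle,
\]
where $a=h-h'+1-2X_i$. Since $g$ is Lipschitz and $s\ge2$, taking $l=h$ and $l=h+s$ shows that $|a|\le1$. Thus $x^{h+j}\oplus i\in L_j$ if and only if $a=0$, that is, if and only if $h-h'$ is odd. By Claim~\ref{cl:regular},
\[
\E|D_if_j|=\mu\{x\in L_j:x\oplus i\notin L_j\}=c_d(1-q_i+o(1)).
\]

Apply Lemma~\ref{lem:block} to $f_{j_0}$ and $S$, using $v_i\le u_i\le1-q_i+o(1)$. Together with~\eqref{eq:budget}, it gives
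\[
\sum_{i\in S}\Big(q_i+\frac{q_i(1-q_i)}2\Big)\le s+1+o(1).
\]
By Claim~\ref{cl:Fourier}, we get $\sum_{i\in S}q_i=s+1+O(\varepsilon)$ and $\sum_{i\in S}\min\{q_i,1-q_i\}=O(\varepsilon)$. As $\varepsilon$ is small, the set $T=\{i\in S:q_i>1/2\}$ has exactly $s+1$ elements, and $1-q_i=O(\varepsilon)$ for $i\in T$.
\end{poc}

\subsection{Proof of Theorem~\ref{thm:exact} for odd $d$}

\begin{proof}[Proof of Theorem~\ref{thm:exact} for odd $d$]
We show that $\alpha_j\le0$ for every $j\le(s-2)/2$. By~\eqref{eq:count}, this contradicts $|U|>N(s,d)$, and Proposition~\ref{prop:lower} then finishes the proof.

Put $t=s-2j\ge2$ and $r=(m-t)/2$, and let $T$ be as in Claim~\ref{cl:free}. Since $d-|T|=m$, each $z\in\{0,1\}^T$ defines a section $B_z\subseteq\{0,1\}^m$ of $A_j$. By Claim~\ref{cl:free}, the measures of these sections differ by $O(\varepsilon c_d)$. By~\eqref{eq:small}, each of them is at most $\mu(F_{m,t})+O(\varepsilon c_d)$. It suffices to prove that
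\[
\mu(B_z)+\mu(B_{\bar z})\le2\mu(F_{m,t})\qquad\text{for every }z.
\]

We may assume that $\mu(B_z)=\mu(F_{m,t})+\xi p_m(r+1)$ with $0<\xi=O(\varepsilon)$. Let $\xi'=\xi^{1-1/(m-r-1)}$. Applying Theorem~\ref{thm:Harper} $t-1$ times, we see that the points within distance $t-1$ of $B_z$ have measure at least $\sum_{i<r+t}p_m(i)+\xi'p_m(r+t)$. By~\eqref{eq:agree}, none of them lies in the antipode of $B_{\bar z}$. As $r+t=m-r$, this gives
\[
\mu(B_{\bar z})\le\mu(F_{m,t})-\xi'p_m(r).
\]
Now $p_m(r+1)/p_m(r)=1+O(1/m)$, whereas $\xi'/\xi\ge1+\ln(1/\xi)/m$ by~\eqref{eq:xi}. Since $\xi=O(\varepsilon)$ and $\varepsilon$ is small, we have $\xi'p_m(r)\ge\xi p_m(r+1)$, as required.
\end{proof}

\section{Concluding remarks}\label{sec:Conclusion}

For even $d$ and large $s$, the point from which $n(d-s,d)=N(s,d)$ holds lies between $(4/3)^s$ and $s2^{s+1}$. For odd $d$ we have not made the threshold explicit. In view of the values $n(3,5)$ and $n(5,7)$ in~\eqref{eq:six}, it is natural to ask whether $n(d-2,d)=N(2,d)$ for every $d\ge4$.

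We do not know the growth rate of $n(k,d)$ for any fixed ratio $0<k/d<2-\sqrt2$. Theorem~\ref{thm:cross} is sharp, so further progress has to use that the two packings coincide. Hamming balls do eventually stop giving the right exponent. Indeed, $n(2,7)\ge21$ and the product construction of~\cite{AGKP} give $n(k,d)\ge21^r\,n(k-2r,d-7r)$. Since $21p(1-p)^6>1$ for $p=0.23$, taking $r$ to be a small multiple of $d$ beats the ball exponentially when $k/d\to0.46$. So the best constant that can replace $2-\sqrt2$ in Theorem~\ref{thm:rate} lies between $0.46$ and $0.586$, and it would be interesting to find it.

\end{document}
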